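\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$~\textbf{Step #1} (#2):}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Flocking with short-range communication]{Unconditional flocking for the three-zone Cucker--Smale model with arbitrarily short-range communication}
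\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cucker--Smale model with attraction and repulsion when the communication weight is only assumed positive near the origin. For a generic radial confining potential that is at least as singular as the Newtonian one, in any dimension, we prove that every solution of energy at most $E$ flocks once the number of agents exceeds an explicit threshold $N_0(E)$. No connectivity, smallness or strong coupling is required. In the plane, a single pair of agents that keeps returning within communication range makes the whole swarm flock, whatever its size. We also treat the standard planar potential with Newtonian repulsion and quadratic attraction. For it, every particle solution flocks when $N>N_0(E)$, and every finite-energy solution of the kinetic equation flocks in the mean. The mechanism is tidal friction: the potential transmits the motion of distant agents to nearby ones, where alignment dissipates it. Examples show that genericity cannot be omitted, and that in three dimensions the Newtonian singularity is the threshold.
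\end{abstract}

\subjclass[2020]{92D50, 37N25, 35Q83, 70F10}
\keywords{Cucker--Smale model, short-range communication, three-zone model, tidal friction, unconditional flocking}
\maketitle

\section{Introduction}\label{sec:1}
Since the work of Reynolds \cite{Re}, the standard picture of a swarm has had three zones. An agent is repelled by those who come too close, adjusts its velocity to that of its neighbors, and is attracted by those far away. The Cucker--Smale (CS) model \cite{CS} keeps only the middle rule. Its behavior is governed by the tail of the communication weight: all solutions flock if the tail is not integrable \cite{HL}, and otherwise groups can drift apart. An attractive force stops this drift and so weakens what is required of the tail. We show that attraction and repulsion together can remove the requirement.

We begin with the particle model. The positions and velocities $x_i,v_i\in\bbr^d$ of $N\ge2$ agents obey
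\begin{equation}\label{A-1}
\dot x_i=v_i,\qquad
\dot v_i=\frac{\kappa}{N}\sum_{j\ne i}\phi(|x_j-x_i|)(v_j-v_i)-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j),
\end{equation}
where $\kappa>0$ is the coupling strength, $\phi$ the communication weight and $W$ the interaction potential. The associated kinetic equation is
\begin{equation}\label{A-2}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big[(\cA[f]-\nabla W*\rho)f\big]=0,\qquad \rho=\int f\dd v,\\
\cA[f]=\kappa\int\phi(|x-x_*|)(v_*-v)f(t,x_*,v_*)\dd x_*\dd v_*.
\end{gathered}
\end{equation}

\begin{definition}[Flocking]
A solution to \eqref{A-1} \emph{flocks} if
\[
\sup_{t\ge0}\max_{i,j}|x_i(t)-x_j(t)|<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\max_{i,j}|v_i(t)-v_j(t)|=0.
\]
\end{definition}

Ha and Wang \cite{HW} recently proved weak flocking for \eqref{A-2}, with optimal rates, for noncompact data and nonconvex potentials. They assume $\phi(r)\asymp(1+r^2)^{-\beta/2}$ with $\beta\le2$, and a virial inequality $z\cdot\nabla W(z)\gtrsim|z|^2$. Under the first hypothesis any two agents communicate. The second excludes repulsion, so the flock shrinks to a point. Reynolds' picture has neither feature, and Tadmor \cite{Ta} singles out both the full three-zone model and short-range communication as open directions. We drop both hypotheses and assume instead that, for some $R>0$,
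\begin{gather}
\phi\ge0\text{ is bounded and Lipschitz},\qquad \phi>0\text{ on }[0,R),\label{A-3}\\
W(z)=w(|z|^2),\qquad w\in C^\infty(0,\infty),\qquad w(q)\to+\infty\ \text{ as }q\to0\text{ and as }q\to\infty.\label{A-4}
\end{gather}
The range $R$ may be arbitrarily small, and $\phi$ may vanish beyond it. We ask two questions.
\begin{itemize}
\item (Q1): Can flocking be unconditional when communication is this local?
\item (Q2): How much communication does a swarm need in order to flock?
\end{itemize}

The apparent obstruction is that two groups may circle each other forever without coming into contact. However, repulsion gives each group a positive extent. The field of the other group then acts unequally on its members and sets them in relative motion, which local alignment dissipates. The work lies in showing that these tidal forces cannot cancel, however the other agents move.

Our results are expressed through the energy per agent, in the center-of-mass frame:
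\begin{equation}\label{A-5}
\cE:=\frac1N\sum_i|v_i|^2+\frac1{N^2}\sum_{i\ne j}W(x_i-x_j).
\end{equation}
They are threefold. First, for a generic potential with at least Newtonian repulsion, in any dimension, \emph{every} solution with $\cE(0)\le E$ flocks once $N$ exceeds an explicit $N_0(E)$. This answers (Q1). The same theorem answers (Q2): communication in $d-1$ independent directions is enough, so that in the plane one recurrent contact suffices (Theorem \ref{T3.1}).

Second, we prove unconditional flocking for the planar potential
\begin{equation}\label{A-6}
W_{\rm N}(z):=\tfrac12|z|^2-\log|z|,\qquad z\in\bbr^2,
\end{equation}
a basic example in the theory of aggregation \cite{BLL,FHK}. We do this both for the particle system and for the kinetic equation (Theorems \ref{T3.2} and \ref{T3.3}). Third, we show that the restrictions in the first result are needed (Theorem \ref{T3.4}).

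Section \ref{sec:2} reduces flocking to a rigidity question for the conservative dynamics. Section \ref{sec:3} states the results and compares them with earlier ones. Generic potentials are treated in Section \ref{sec:4}, and $W_{\rm N}$ in Sections \ref{sec:5} and \ref{sec:6}. Section \ref{sec:7} contains the examples and Section \ref{sec:8} lists open problems. Appendix \ref{app-A} proves a lemma on rational functions.

\medskip
\noindent\textbf{Gallery of Notations:} We write $q_{ij}:=|x_i-x_j|^2$ and call $\mathsf q(x):=(q_{ij})_{i<j}$ the \emph{shape} of $x$. A vector $x_i-x_j$ with $i\ne j$ is \emph{short} if its length is less than $R$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{sec:2}
Throughout this section we assume \eqref{A-3} and \eqref{A-4}.

\subsection{Conservation laws and energy estimate}
The mean velocity is conserved. By Galilean invariance we take all solutions to be \emph{centered}, that is, $\sum_ix_i=\sum_iv_i=0$. Symmetrizing in $i$ and $j$ gives
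\begin{equation}\label{B-1}
\frac{\mathrm d\cE}{\mathrm dt}=-\frac{\kappa}{N^2}\sum_{i\ne j}\phi(|x_i-x_j|)|v_i-v_j|^2.
\end{equation}
For fixed $N$, the centered states with $\cE\le E$ form a compact set without collisions. Hence every solution is global and has bounded diameter.

\subsection{Dissipation-free solutions}
\begin{definition}
A centered solution on $\bbr$ of the conservative system
\begin{equation}\label{B-2}
\ddot x_i=-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j)
\end{equation}
is \emph{dissipation-free} if every vector $x_i-x_j$ that is short at some time is constant on $\bbr$. It is \emph{static} if all velocities vanish identically.
\end{definition}

\begin{lemma}[LaSalle's principle]\label{L2.1}
The $\omega$-limit set of a solution to \eqref{A-1} is nonempty, compact and connected. Each of its points lies on a dissipation-free solution of energy at most $\cE(0)$. If all of these are static, then the solution flocks.
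\end{lemma}
\begin{proof}
The orbit is precompact, so its $\omega$-limit set is nonempty, compact, connected and invariant. The energy is constant on this set. By \eqref{B-1}, a solution inside it has $\phi(|x_i-x_j|)(v_i-v_j)\equiv0$, and so solves \eqref{B-2}. If $x_i-x_j=\xi$ at some time with $|\xi|<R$, then $v_i=v_j$ at nearby times. Thus $\{t:x_i-x_j=\xi\}$ is open as well as closed, and equals $\bbr$. Finally, if the velocities vanish on the $\omega$-limit set, then $v_i(t)\to0$.
\end{proof}

\section{Description of main results}\label{sec:3}
\subsection{A framework for flocking}
The framework $(\cF_A)$ has two parts.
\begin{itemize}
\item $(\cF_A1)$ (Communication): $\kappa>0$, and $\phi$ satisfies \eqref{A-3}.
\item $(\cF_A2)$ (Potential): $W$ satisfies \eqref{A-4}. If $d\ge3$, also $\liminf_{z\to0}|z|^{d-2}W(z)>0$.
\end{itemize}
For example, $|z|^\alpha+|z|^{-s}$ is admissible if $\alpha,s>0$ and $s\ge d-2$. Genericity refers to the family
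\begin{equation}\label{C-1}
W_a(z):=W(z)+\sum_{k\ge1}a_ke^{-k|z|^2},\qquad a=(a_k)\in\ell^1.
\end{equation}
The perturbation is bounded, analytic away from the origin, and rapidly decaying. Hence every $W_a$ satisfies $(\cF_A2)$. We call a Borel set $\cN\subset\ell^1$ \emph{negligible} if it is meager and has probability zero for every random element of $\ell^1$ whose coordinates are independent and have densities. One may think of $a_k$ as uniform on $[-\varepsilon2^{-k},\varepsilon2^{-k}]$, with $\varepsilon$ arbitrarily small.

For the kinetic equation we set
\[
\cE(t):=\int|v|^2f+\iint W(x-y)\rho(x)\rho(y),\qquad
\Lambda(t):=\kappa\iint\phi(|x-x_*|)|v-v_*|^2ff_*,
\]
where $f_*=f(t,x_*,v_*)$.

\begin{definition}\label{D3.1}
Let $d=2$ and $W=W_{\rm N}$. A \emph{finite-energy weak solution} to \eqref{A-2} is a narrowly continuous curve of probability densities $f\in L^\infty_{\rm loc}([0,\infty);L^\infty(\bbr^4))$ with the following properties. It has zero mean position and velocity, solves \eqref{A-2} in distributions, and satisfies $\cE(t)+\int_0^t\Lambda\le\cE(0)<\infty$ for all $t$.
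\end{definition}

\begin{remark}\label{R3.1}
By interpolation, $\rho\in L^\infty_{\rm loc}(L^1\cap L^2)$. Hence $|x|^{-1}*\rho\in L^\infty_{\rm loc}(L^4)$, and the force is integrable against $f$. For any bounded centered probability density $f_0$ with finite second moments, such a solution is obtained in the usual way by smoothing the logarithm; see \cite{HH} for the Poisson force and \cite{KMT} for the alignment force. Our proof uses only Definition \ref{D3.1}.
\end{remark}

\subsection{Previous results}
For everywhere positive weights, Cao, Motsch, Reamy and Theisen \cite{CMRT} proved flocking for the three-zone model with a confining potential. Rates for attractive potentials and heavy-tailed weights were obtained by Shu and Tadmor \cite{ST1,ST2}, and for noncompact data in \cite{HW}.

For compactly supported weights, the results we know in dimension $d\ge2$ rely on an extra ingredient. This may be a cohesion hypothesis or a common navigational feedback \cite{OS}, or connectivity together with strong coupling \cite{MPT}. The closest work is that of Shvydkoy \cite{Sh}. For $N=2$ and a class of three-zone potentials, he proved that almost every solution which ever communicates aligns. He also gave an example in a harmonic trap where a communicating pair never aligns with a third agent.

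\subsection{Main results}
\begin{theorem}[Generic potentials]\label{T3.1}
Let $d\ge1$ and let $W$ satisfy $(\cF_A2)$. There is a negligible set $\cN\subset\ell^1$ such that the following holds for \eqref{A-1} with potential $W_a$, for every $a\notin\cN$ and all $\kappa,\phi$ satisfying $(\cF_A1)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $N\ge2$. Suppose that, at some $\omega$-limit point of a solution, the short vectors span a space of dimension at least $\max\{1,d-1\}$. Then the solution flocks, and its shape converges to that of an equilibrium. For $d\le2$ the hypothesis reads
\[
\liminf_{t\to\infty}\min_{i\ne j}|x_i(t)-x_j(t)|<R.
\]
\item For every $E>0$ there is $N_0$ such that, for $N>N_0$, every solution with $\cE(0)\le E$ satisfies the hypothesis of \textnormal{(i)}, and therefore flocks.
\end{enumerate}
To specify $N_0$, add a constant so that $W_a\ge1$, choose $L$ with $W_a(z)>2E$ for $|z|>L$, and put $m:=(\lfloor2\sqrt d\,L/R\rfloor+1)^d$. Then one may take
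\begin{equation}\label{C-2}
N_0=2m\quad(d\le2),\qquad N_0=4m\,e^{CEm^2}\quad(d\ge3),\qquad C=C(d,R,W_a).
\end{equation}
\end{theorem}

\begin{theorem}[Planar Newtonian repulsion]\label{T3.2}
Let $d=2$ and $W=W_{\rm N}$, and assume $(\cF_A1)$. For every $E>0$ there is $N_0=N_0(E,R)$ such that, for $N>N_0$, every solution to \eqref{A-1} with $\cE(0)\le E$ flocks.
\end{theorem}

\begin{theorem}[Kinetic equation]\label{T3.3}
Let $d=2$ and $W=W_{\rm N}$, and assume $(\cF_A1)$. Every finite-energy weak solution to \eqref{A-2} satisfies
\[
\lim_{t\to\infty}\int_t^{t+1}\iint|v-v_*|^pff_*\dd s=0,\qquad 1\le p<2.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T3.4}
Suppose that $\phi$ vanishes on $[R_1,\infty)$ and that $W$ satisfies \eqref{A-4}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $d=2$, and let $W$ be locally integrable and equal to $|z|^2/2$ for $|z|\ge1$. For every $N\ge4$ there is a non-flocking solution, with energy bounded independently of $N$.
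\item Let $d=3$ and $0<s\le1$. Suppose that $W(z)\le C|z|^{-s}$ for $|z|\le1$, and that $0<\partial_rW\le Cr$ for large $r=|z|$. For every even $N\ge4$ there is a non-flocking solution. Its energy is $O(\log N)$ if $s=1$, and $O(1)$ if $s<1$.
\end{enumerate}
\end{theorem}

\subsection{Comments on previous and main results}
\begin{enumerate}
\item The thresholds depend on $\kappa$ and $\phi$ only through $R$. Nothing is assumed about the communication graph, which may be disconnected even in the limit.
\item The energy bound is natural in the mean-field scaling. For agents sampled independently from a law of finite energy, $\cE(0)$ is almost surely bounded as $N\to\infty$. So, almost surely, all sufficiently large samples flock. Compact support is not needed.
\item For $d\ge2$, $N_0$ has to depend on $E$. Indeed, if $\phi$ has compact support and $W$ is attractive at large distances, a large regular polygon can rotate without communicating.
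\item By Theorem \ref{T3.4} (i), the set $\cN$ cannot be omitted. Part (ii) applies to every $W_a$ built from $W=|z|^2/2+|z|^{-s}$. Hence, for $d=3$, the singularity exponent in $(\cF_A2)$ cannot be lowered, and $N_0$ must grow at least exponentially in $E$.
\item Several ideas come from elsewhere. LaSalle's principle is standard for such models \cite{OS}, and Haus and Bambusi \cite{HB} applied it to tidal friction in a satellite. Schmah and Stoica \cite{SS} used jet transversality for a generic version of Saari's conjecture. Here all pairs share one function of one variable, so the effects of different pairs on a perturbation could cancel; Lemma \ref{L4.1} deals with this. Lemma \ref{L5.2} is in the spirit of Gonchar's work on rational approximation \cite{Go}. The symmetrized force in \eqref{F-1} is the device used for vortex sheets in \cite{Sc}.
\end{enumerate}

\section{Emergence of flocking for generic potentials}\label{sec:4}
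In this section we prove Theorem \ref{T3.1}. The main point is that, for a generic potential, one frozen pair constrains the motion of every other agent.

\subsection{Preparatory lemmas}
Fix $N$, and let $\mathcal P\subset\bbr^{2dN}$ be the open set of collision-free states $p=(x,v)$. Regard $\dot q_{ij}=2(x_i-x_j)\cdot(v_i-v_j)$ as a function on $\mathcal P$. For $(i,j)\in I:=\{1,2\}\times\{3,\dots,N\}$, put $i':=3-i$ and
\begin{equation}\label{D-1}
\sigma_{ij}:=(x_i-x_{i'})\cdot(x_i-x_j)=\tfrac12\big(q_{12}+q_{ij}-q_{i'j}\big).
\end{equation}
Sort the pairs in $I$ into \emph{classes} according to the value of $(q_{ij},\dot q_{ij})$, and set
\[
S_p(r,s):=\sum_{(i,j)\in I:\ q_{ij}=r,\ \dot q_{ij}=s}\sigma_{ij}.
\]
We call $p$ \emph{responsive} if $S_p(r,s)\ne0$ for some $r$ and some $s\ne0$. This is an open condition: near $p$ a class can only split, and one of its parts retains a nonzero sum.

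\begin{lemma}[No cancellation]\label{L4.1}
Let $x(t)$ be a smooth collision-free curve on which $x_1-x_2$ is constant. If $(x(t),\dot x(t))$ is never responsive, then $q_{ij}$ is constant for every $(i,j)\in I$.
\end{lemma}
\begin{proof}
Suppose that some $\dot q_{ij}$ does not vanish on an interval. Shrink this interval finitely many times, so that any two of the functions $q_{ij}$ are either identical or never equal, and each $\dot q_{ij}$ vanishes either identically or nowhere. The classes are then independent of time. By hypothesis, $\sum\sigma_{ij}\equiv0$ over each class on which $\dot q_{ij}\ne0$.

Fix a time $t$ in the interval. Let $s\ne0$ be a value of largest modulus among the $\dot q_{ij}(t)$, and let $P:=\{(i,j)\in I:\dot q_{ij}(t)=s\}$. This is a union of such classes, so $\sum_P\sigma_{ij}$ vanishes on the whole interval. Differentiating \eqref{D-1} at $t$ gives
\[
\sum_{(i,j)\in P}\big(s-\dot q_{i'j}(t)\big)=0.
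\]
Every term is zero or has the sign of $s$, so all terms vanish. Thus $P$ is invariant under $(i,j)\mapsto(i',j)$. Now \eqref{D-1} yields $\sum_P\sigma_{ij}=\frac12q_{12}|P|>0$, a contradiction.
\end{proof}

We next set
\[
M:=2N(2dN+1),\qquad k_*:=(M+2)\tbinom N2,\qquad w_b(q):=w(q)+\sum_{k\le k_*}b_ke^{-kq}\quad(b\in\bbr^{k_*}).
\]
Hermite interpolation in the variable $e^{-q}$ gives the following fact.
\begin{itemize}
\item[(H)] The derivatives of orders $0,\dots,M+1$ of $w_b-w$ can be prescribed arbitrarily at any $\binom N2$ distinct points.
\end{itemize}
For the solution of \eqref{B-2} with potential $w_b(|z|^2)$ and initial state $p$, define
\[
\Theta_k(p,b):=(x_1-x_2)\cdot\frac{\mathrm d^{k+2}}{\mathrm dt^{k+2}}(x_1-x_2)\Big|_{t=0},\qquad1\le k\le M.
\]

\begin{lemma}[Transversality]\label{L4.2}
Let $w\in C^\infty(0,\infty)$. For Lebesgue-almost every $b$, there is no responsive state $p$ with $v_1=v_2$ and $\Theta_1(p,b)=\dots=\Theta_M(p,b)=0$.
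\end{lemma}
\begin{proof}
Let $Z\subset\mathcal P\times\bbr^{k_*}$ be the set of pairs $(p,b)$ with these properties, and fix a point of $Z$.

\step{A}{The top-order term} We have $\ddot x_i=-\frac2N\sum_{j\ne i}w_b'(q_{ij})(x_i-x_j)$. By induction, $\Theta_k$ is a polynomial in $p$ and in the values of $w_b',\dots,w_b^{(k+1)}$ at the points $q_{mn}$. The derivative of order $k+1$ arises only when all $k$ time derivatives fall on $w_b'$. Since $\dot q_{12}=0$ at $p$, we get
\begin{equation}\label{D-2}
\Theta_k=-\frac2N\sum_{(i,j)\in I}\sigma_{ij}\,\dot q_{ij}^{\,k}\,w_b^{(k+1)}(q_{ij})+\big(\text{terms containing only }w_b',\dots,w_b^{(k)}\big).
\end{equation}

\step{B}{Many independent equations} Choose $r$ such that $S_p(r,s)\ne0$ for some $s\ne0$, and put $A_k:=\sum_sS_p(r,s)s^k$. Fewer than $2N$ values of $s$ occur. By the Vandermonde determinant, $A_k$ cannot vanish for $2N$ consecutive $k\ge1$. Hence there is a set $J\subset\{1,\dots,M\}$ of $2dN+1$ indices with $A_k\ne0$.

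For $k\in J$, use (H) to choose a variation $h_k$ of $w_b$ with $h_k^{(k+1)}(r)=1$, and with all other derivatives of order at most $M+1$ equal to zero at all the points $q_{mn}$. By \eqref{D-2},
\[
\partial_{h_k}\Theta_l=0\quad(l<k),\qquad\partial_{h_k}\Theta_k=-\tfrac2NA_k\ne0.
\]
So $(\Theta_k)_{k\in J}$ is a submersion at $(p,b)$.

\step{C}{Dimension count} Near each of its points, $Z$ lies in a submanifold of dimension $2dN+k_*-(2dN+1)=k_*-1$. Countably many of these cover $Z$. Their projections to $\bbr^{k_*}$ have measure zero.
\end{proof}

The next lemma gives the convergence of the shape. The collision-free configurations form a finite union of semialgebraic submanifolds on each of which $\mathsf q$ has constant rank and the same equalities $q_{ij}=q_{mn}$ hold at all points \cite[Chapter 9]{BCR}. By the rank theorem, we can cover these by countably many submanifolds, each mapped submersively by $\mathsf q$ onto a submanifold $Y$. Fix such a family, which does not depend on $w$.

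\begin{lemma}[Equilibrium shapes]\label{L4.3}
For almost every $b$, the function $\Psi_b:=\sum_{i<j}w_b(q_{ij})$ has only nondegenerate critical points on each $Y$. In that case the equilibria of \eqref{B-2} have countably many shapes.
\end{lemma}
\begin{proof}
Let $q_\alpha$ be the distinct coordinates on $Y$, with multiplicities $n_\alpha$. Then $\mathrm d\Psi_b=\sum_\alpha n_\alpha w_b'(q_\alpha)\,\mathrm dq_\alpha$. The forms $\mathrm dq_\alpha$ span each cotangent space of $Y$, and by (H) the numbers $w_b'(q_\alpha)$ can be varied freely. The parametric transversality theorem gives the first assertion. The shape of an equilibrium is a critical point of $\Psi_b$ on some $Y$, and nondegenerate critical points are isolated. This gives the second.
\end{proof}

\subsection{Rigidity of a frozen pair}
\begin{proposition}\label{P4.1}
There is a negligible set $\cN$ such that, for $a\notin\cN$ and all $N$, system \eqref{B-2} with potential $W_a$ has the following properties.
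\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $x_i-x_j$ is constant along a solution, with $i\ne j$, then so are $|x_l-x_i|$ and $|x_l-x_j|$ for every $l$.
\item Its equilibria have countably many shapes.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cN_N$ be the set of $a$ for which $W_a$ admits a state of the kind excluded in Lemma \ref{L4.2}, or a degenerate critical point as in Lemma \ref{L4.3}. Each condition asks that some equations, continuous in $a$ and in a point, have a solution in a $\sigma$-compact set of points. Hence $\cN_N$ is a countable union of closed subsets of $\ell^1$.

Fix $(a_k)_{k>k_*}$ and absorb these terms into $w$. The two lemmas show that the corresponding slice of $\cN_N$ is Lebesgue-null. Therefore $\cN_N$ is meager, and it has probability zero by Fubini's theorem. Put $\cN:=\bigcup_N\cN_N$.

For (i), relabel the agents so that $(i,j)=(1,2)$. At all times $v_1=v_2$ and every $\Theta_k$ vanishes. So the state is never responsive, and Lemma \ref{L4.1} applies. Assertion (ii) is Lemma \ref{L4.3}.
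\end{proof}

\subsection{Proof of the first assertion}
Let $a\notin\cN$, and let $\omega$ be the $\omega$-limit set of the solution. Call a point of $\omega$ \emph{rich} if its short vectors span a space $A$ of dimension at least $\max\{1,d-1\}$.

\step{A}{Rich points are equilibria} Consider the dissipation-free solution through a rich point. Each short vector $\xi=x_i-x_j$ is constant. By Proposition \ref{P4.1} (i), so is
\[
\xi\cdot(x_l-x_i)=\tfrac12\big(q_{lj}-q_{li}-|\xi|^2\big)\qquad\text{for every }l.
\]
Hence every difference $x_l-x_n$ has constant projection onto $A$. Fix an agent $i$ that belongs to a short pair. Then $x_l-x_i$ also has constant length, so its component in $A^\perp$ has constant length. This component is continuous in time and $\dim A^\perp\le1$, so it is constant. All relative positions are therefore constant, and the centered solution is static.

\step{B}{All limit points are rich} Richness is an open condition that depends only on the shape. So the shapes of rich points form a relatively open subset of the compact connected set $\mathsf q(\omega)$. This subset is nonempty by hypothesis, and countable by Step A and Proposition \ref{P4.1} (ii). In a connected metric space with more than one point, every nonempty open set is uncountable. Thus $\mathsf q(\omega)$ is a single point, and every point of $\omega$ is rich. Lemma \ref{L2.1} completes the proof. \qed

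\subsection{Proof of the second assertion}
We show that, for $N>N_0$, the spanning condition holds for every configuration of energy at most $E$.

For some $i$ we have $\frac1N\sum_{j\ne i}W_a(x_i-x_j)\le E$. So at least $N/2$ agents lie within distance $L$ of $x_i$. This ball is covered by $m$ cubes of diameter less than $R$, and one cube contains $n\ge N/(2m)$ agents. If $N>2m$, then $n\ge2$. This settles the case $d\le2$.

Let $d\ge3$ and $\nu:=d-2$. Suppose that the short vectors span a space of dimension at most $\nu$. Then the $n$ agents lie in a $\nu$-dimensional cube of side $2R$. Divide it into $2^{k\nu}$ equal cubes, of diameter $\delta_k=2R\sqrt\nu\,2^{-k}$. If $2^{k\nu}\le n/2$, the Cauchy--Schwarz inequality gives at least
\[
n^22^{-k\nu}-n\ge\tfrac12n^22^{-k\nu}
\]
ordered pairs of distinct agents at distance at most $\delta_k$. By $(\cF_A2)$ and $W_a\ge1$,
\[
W_a(z)\ge c|z|^{-\nu}\ge c'\sum_{k\ge0}2^{k\nu}\mathbf 1_{\{|z|\le\delta_k\}},\qquad0<|z|<R.
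\]
Summing over pairs yields $EN^2\ge cn^2\log(n/2)$. Since $N\le2mn$, we get $\log(n/2)\le CEm^2$, and then $N\le4me^{CEm^2}$. This contradicts $N>N_0$. \qed

\section{Emergence of flocking for the planar Newtonian potential}\label{sec:5}
In this section we prove Theorem \ref{T3.2}. The potential can no longer be varied, so we use unique continuation in place of transversality. We identify $\bbr^2$ with $\bbc$, and note that $W_{\rm N}(z)\ge|z|^2/4$.

\subsection{Preparatory lemmas}
Let $\rho$ be a probability measure on $\bbc$ with finite second moment. Two points of $\supp\rho$ belong to the same \emph{cluster} if they are joined by a finite chain in $\supp\rho$ with steps shorter than $R$. Clusters are closed, have positive mass, and lie at mutual distance at least $R$.

For a cluster $K$, let $U_K$ be the closed $R/4$-neighborhood of the union of all segments $[z,z']$ with $z,z'\in K$ and $|z-z'|<R$. This set is connected. Points on segments from different clusters have squared distance at least $R^2-R^2/4-R^2/4$, and $1/\sqrt2>1/2$. Hence the sets $U_K$ are pairwise disjoint, and they form a locally finite family. Let $D_K$ be the component of $\bbc\setminus\bigcup_{J\ne K}U_J$ that contains $U_K$. Off the support, set
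\[
T(z):=\int\frac{\mathrm d\rho(\zeta)}{(z-\zeta)^2}.
\]

\begin{lemma}\label{L5.1}
Assign a number $u_K\in\bbc$ to each cluster, and suppose these numbers are not all equal. Then there are clusters $J,K$ with $u_J\ne u_K$, and a domain $O\subset D_J\cap D_K$ disjoint from every $U_L$, on which $T$ is not constant.
\end{lemma}
\begin{proof}
Join two clusters with different values by a segment. It contains a subsegment whose endpoints lie in sets $U_J$ and $U_K$ with $u_J\ne u_K$, and whose interior misses every $U_L$. Let $O$ be the component of $\bbc\setminus\bigcup_LU_L$ containing this interior. Then $O\subset D_J\cap D_K$. Suppose that $T$ is constant on $O$. Then $\mathcal C(z):=\int(z-\zeta)^{-1}\dd\rho(\zeta)$ is affine on $O$.

Assume first that $O$ is unbounded. It keeps distance $R/4$ from $\supp\rho$, so $\mathcal C(z)\to0$ as $z\to\infty$ in $O$. Hence $\mathcal C=0$ on $O$, and $\int\log|z-\zeta|\dd\rho(\zeta)$ is constant there. But this integral tends to infinity by Fatou's lemma.

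Assume next that $O$ is bounded. Its boundary lies in $\bigcup_LU_L$ and meets both $U_J$ and $U_K$, so it is disconnected. Hence $O$ is not simply connected, and some simple closed polygon $\gamma\subset O$ encloses a point of $\partial O$. It then encloses a whole set $U_L$. Therefore $\oint_\gamma\mathcal C\dd z=2\pi\mathrm i\,\rho(\operatorname{int}\gamma)\ne0$, which is impossible for an affine function.
\end{proof}

\begin{corollary}[Tidal rigidity]\label{C5.1}
Suppose that $\rho$ has no atoms, and that $u\in L^1(\rho)$ takes a constant value $u_K$ on each cluster $K$. If, for every $K$, the function
\begin{equation}\label{E-1}
G_K(z):=\int_{\bbc\setminus K}\frac{u_K-u(\zeta)}{(z-\zeta)^2}\dd\rho(\zeta)
\end{equation}
is constant on $K$, then $u$ is constant.
\end{corollary}
\begin{proof}
The function $G_K$ is holomorphic on $D_K$, and $K$ has no isolated points. So $G_K$ is constant on $D_K$. If $u$ were not constant, then $G_K-G_J=(u_K-u_J)T$ would be constant on the domain $O$ of Lemma \ref{L5.1}.
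\end{proof}

For finite $N$ the tidal field is known at only finitely many points. The next lemma replaces the identity theorem. It is proved in Appendix \ref{app-A}.

\begin{lemma}\label{L5.2}
Let $N_n\to\infty$, and let $g_n$ be uniformly bounded holomorphic functions on a domain $D$. Let $P_n$ and $Q_n\not\equiv0$ be polynomials of degree $o(N_n)$. Suppose that $Q_ng_n+P_n$ vanishes at $cN_n$ or more distinct points of a fixed compact subset of $D$. Then $g_n+P_n/Q_n\to0$ in area measure on every closed disc in $D$.
\end{lemma}

We also need the following estimate for distinct points $z_1,\dots,z_k$:
\begin{equation}\label{E-2}
\operatorname{area}\Big\{z:\Big|\sum_{j\le k}(z-z_j)^{-2}\Big|>\tau\Big\}\le\frac{Ck}{\tau},\qquad\tau>0.
\end{equation}
It follows from the weak type $(1,1)$ inequality for the singular integral with kernel $z^{-2}$ \cite[Chapter II]{St}. Apply that inequality to a sum of normalized indicator functions of small discs about the $z_j$. Outside these discs the mean value property gives exactly the sum in \eqref{E-2}, and the radius can be sent to zero.

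\subsection{Proof of Theorem \ref{T3.2}}
By Lemma \ref{L2.1}, it suffices to rule out a sequence of non-static dissipation-free solutions with $N=N_n\to\infty$ and energy at most $E$. Suppose such a sequence exists. Shift time so that the velocities are not all equal at $t=0$. Note that $\frac1N\sum_i|z_i|^2\le2E$, where $z_i\in\bbc$ are the positions.

Call two agents members of the same \emph{group} if a chain of short vectors joins them. A group $\Gamma$ translates rigidly, with some velocity $u_\Gamma(t)$. Distinct groups stay at distance at least $R$. Equation \eqref{B-2} reads
\begin{equation}\label{E-3}
\ddot z_i+z_i=\frac1N\sum_{j\ne i}\frac1{\bar z_i-\bar z_j}.
\end{equation}
Differentiating it in time, we find for every $i\in\Gamma$ that
\begin{equation}\label{E-4}
G_\Gamma(z_i)=-\overline{(\ddot u_\Gamma+u_\Gamma)}=:b_\Gamma,\qquad\text{where}\quad G_\Gamma(z):=\frac1N\sum_{j:\,v_j\ne u_\Gamma}\frac{u_\Gamma-v_j}{(z-z_j)^2}.
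\end{equation}

\step{A}{Most agents are slow} We claim that
\begin{equation}\label{E-5}
\sup_{t\in\bbr}\frac1N\sum_i|v_i(t)|\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
Take arbitrary times $t_n$. Along a subsequence, the empirical measures $\mu_n$ of $(z_i,v_i)(t_n)$ converge narrowly, with their first moments, to a measure $\mu$ with spatial marginal $\rho$. The energy bound, applied to $\min\{W_{\rm N},k\}$ for each $k$, gives $\iint W_{\rm N}\dd\rho\dd\rho\le E$. So $\rho$ has no atoms.

Every point of $\supp\mu$ is a limit of agents. Hence two such points have the same velocity whenever their positions are closer than $R$. Thus $\mu$ is carried by the graph of a function $u$ that is constant on the clusters of $\rho$.

Let $h$ be continuous on $\bbc$, with $h(z)=z^{-2}$ for $|z|\ge R$. For $i\in\Gamma$,
\[
G_\Gamma(z_i)=\int h(z_i-\zeta)(v_i-v)\dd\mu_n(\zeta,v).
\]
If $(z_i,v_i)\to(z,u_K)$ with $z\in K$, this tends to $G_K(z)$. By \eqref{E-4}, $G_K(z)=G_K(z')$ whenever $z,z'\in K$ and $|z-z'|<R$. So $G_K$ is constant on $K$. Corollary \ref{C5.1} and the vanishing of the momentum give $u=0$, which proves \eqref{E-5}.

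\step{B}{Boundedly many groups carry almost all the mass} Let a group $\Gamma$ have barycenter $y(t)$ and mean square radius $\varrho^2$. In \eqref{E-3}, the other groups exert a force of size at most $1/R$. Take the scalar product of \eqref{E-3} with $z_i-y$ and average over $\Gamma$. This gives $\varrho^2\le\frac12+\varrho/R$, so $\varrho\le1+1/R$. Averaging \eqref{E-3} itself gives $|\ddot y+y|\le1/R$.

Fix $\varepsilon>0$ and suppose that $|\Gamma|\ge\varepsilon N$. By \eqref{E-5}, $\sup_t|\dot y|\le1/3$ for large $n$. Integration over $[0,1]$ then gives $|y(0)|\le1+1/R$. So at time $0$ the group meets the closed disc $B_0$ of radius $2+2/R$ about the origin.

From now on we work at $t=0$. At most $(2L/R+1)^2$ groups meet a disc of radius $L$. For large $n$, the groups that miss $B_0$ therefore contain a fraction of the agents not exceeding
\[
\varepsilon(2L/R+1)^2+2E/L^2.
\]
Since $L$ and $\varepsilon$ are arbitrary, this fraction tends to zero. Pass to a subsequence. We obtain a fixed number of groups $\Gamma_1^n,\dots,\Gamma_m^n$ such that the measures $\frac1N\sum_{i\in\Gamma_k^n}\delta_{z_i}$ converge narrowly to nonzero measures $\rho_k$, and $\rho:=\sum_k\rho_k$ is a probability measure.

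The supports of the $\rho_k$ are at mutual distance at least $R$. So each cluster $K$ of $\rho$ lies in exactly one $\supp\rho_k$. Write $u_K^n$, $G_K^n$ and $b_K^n$ for the quantities in \eqref{E-4} attached to the corresponding group $\Gamma_k^n$. Call an agent \emph{regular} if, for some $k$, it belongs to $\Gamma_k^n$ and is closer than $R/8$ to $\supp\rho_k$. Narrow convergence and \eqref{E-4} give two facts.
\begin{enumerate}[label=(\alph*)]
\item Only $o(N)$ agents are irregular.
\item For each $K$, the function $G_K^n-b_K^n$ has at least $c_KN$ distinct zeros in a fixed closed disc inside $U_K$, where $c_K>0$.
\end{enumerate}

\step{C}{All agents have the same velocity} Put $\lambda_n:=\max_{J,K}|u_J^n-u_K^n|$.

Suppose that $\lambda_n=0$ for infinitely many $n$. By (a), $G_K^n$ is then a rational function of degree $o(N)$. By (b), it is constant for large $n$. But it has a double pole at each agent whose velocity differs from $u_K^n$, and there is such an agent. This is a contradiction.

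So we may assume that $\lambda_n>0$. Fix a cluster $K_0$. Along a subsequence, $(u_K^n-u_{K_0}^n)/\lambda_n$ converges to some $\hat u_K$ for every $K$. These limits are not all equal, because there are only $m$ distinct sequences. Apply Lemma \ref{L5.1} to $(\hat u_K)$ to get $J$, $K$ and $O$. Write
\[
\frac{G_K^n-b_K^n}{\lambda_n}=g_n+\frac{P_n}{Q_n},
\]
where $g_n$ collects the terms of the regular agents.

Regular agents near $K$ do not contribute to $g_n$. The others are at distance at least $R/8$ from $D_K$, and satisfy $|u_K^n-v_j|\le\lambda_n$. Thus $g_n$ is holomorphic on $D_K$ and bounded by $(8/R)^2$. By (a), $P_n$ and $Q_n$ can be taken of degree $o(N)$; no bound on the irregular velocities is needed. By (b) and Lemma \ref{L5.2}, $(G_K^n-b_K^n)/\lambda_n\to0$ locally in measure on $D_K$. The same holds for $J$. Subtracting, we obtain constants $\beta_n$ such that
\[
\frac{u_K^n-u_J^n}{\lambda_n}\cdot\frac1N\sum_{j=1}^N\frac1{(z-z_j)^2}-\beta_n\longrightarrow0\qquad\text{locally in measure on }O.
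\]
The regular agents' part of the normalized sum converges to $T$ on $O$. The remaining part tends to zero in measure, by (a) and \eqref{E-2}. Hence $(\hat u_K-\hat u_J)T$ is constant on $O$. This contradicts the choice of $J$, $K$ and $O$. \qed

\section{Weak flocking for the kinetic equation}\label{sec:6}
In this section we prove Theorem \ref{T3.3}. Let $E:=\cE(0)$ and $j:=\int vf\dd v$. By Remark \ref{R3.1} and a cutoff in $v$, we may test \eqref{A-2} with $v\cdot\psi(t,x)$, where $\psi$ is a compactly supported $C^1$ vector field. This gives
\begin{equation}\label{F-1}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int\psi\cdot j={}&\int v\cdot(\partial_t+v\cdot\nabla_x)\psi\,f-\int\psi\cdot x\,\rho+\int\psi\cdot\cA[f]f\\
&+\frac12\iint\frac{(\psi(t,x)-\psi(t,y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y).
\end{aligned}
\end{equation}
The alignment term is at most $C\|\psi\|_\infty\Lambda^{1/2}$. The last kernel is bounded, and continuous off the diagonal.

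Let $t_n\to\infty$, and let $f_n,\rho_n,j_n,\Lambda_n$ be the translates by $t_n$, considered on $[0,1]$. Then $\int_0^1\Lambda_n\to0$. It suffices to show that $\int_0^1\int|v|f_n\to0$ along a subsequence. The case $1<p<2$ then follows by interpolation with the energy bound.

\step{A}{Local alignment in the limit} The second moments are uniformly bounded. By the continuity equation and \eqref{F-1}, $\rho_n$ and $j_n$ are equi-Lipschitz in time against each test function. Along a subsequence they converge narrowly, uniformly in $t$, to measures $\rho_t$ and $j_t$. These satisfy the continuity equation and $\int\mathrm dj_t=0$. Moreover, $j_t=u_t\rho_t$ with $\int|u_t|^2\dd\rho_t\le E$. By the energy bound, $\rho_t$ has no atoms.

Let $x_0\in\supp\rho_{t_0}$ and $r<R$. Take a smooth cutoff $\theta\ge0$ supported in $B(x_0,(R-r)/2)$, with $\theta(x_0)>0$. On a neighborhood $I$ of $t_0$, the means $\bar v_n:=\int\theta j_n/\int\theta\rho_n$ converge uniformly to a continuous function $\bar v$. The weight $\phi$ is bounded below on $[0,(R+r)/2]$, so Jensen's inequality gives $\int_{B(x_0,r)}\int|v-\bar v_n|^2f_n\le C\Lambda_n$. Therefore
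\begin{equation}\label{F-2}
\int_I\int_{B(x_0,r)}\int|v-\bar v(t)|^2f_n\dd v\dd x\dd t\longrightarrow0.
\end{equation}
It follows that $j_t=\bar v(t)\rho_t$ on $B(x_0,r)$ for $t\in I$. In particular, $u_t$ is constant on each cluster of $\rho_t$.

\step{B}{Clusters translate rigidly} By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\rho_t$ is the law of $\gamma(t)$ under a probability measure $\eta$ on continuous paths. This measure is concentrated on absolutely continuous solutions of $\dot\gamma=u_t(\gamma)$.

For $\eta\otimes\eta$-almost every pair, $\dot\gamma=\dot\gamma'$ almost everywhere on $\{t:|\gamma-\gamma'|<R\}$. So $\gamma-\gamma'$ is constant if its length is ever less than $R$. This property passes to uniform limits, and hence holds for all pairs in $\supp\eta$.

The starting points of these paths are dense in $\supp\rho_0$. Consequently, all paths starting in one cluster $K$ of $\rho_0$ have the form $\gamma(0)+y_K(t)$. Paths from different clusters stay at distance at least $R$. Thus $\rho_t$ is obtained from $\rho_0$ by translating each $K$ by $y_K(t)$. By Step A, $y_K\in C^1$, its derivative is the value of $u_t$ on $K+y_K(t)$, and
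\begin{equation}\label{F-3}
\sum_K\rho_0(K)|\dot y_K(t)|^2\le E.
\end{equation}

\step{C}{The tidal field is constant on each cluster} Fix $K$. Let $\Psi$ be a smooth vector field, compactly supported in the open $R/4$-neighborhood of $K$, with $\int_K\Psi\dd\rho_0=0$. Apply \eqref{F-1} to $f_n$ with
\[
\psi=\chi(t)\Psi(x-y_K(t)),\qquad\chi\in C_c^\infty(0,1).
\]
Integrate in time and let $n\to\infty$. The alignment term tends to zero. The transport term contains
\[
\chi'\,v\cdot\Psi+\chi\,v\cdot\big((v-\dot y_K)\cdot\nabla\big)\Psi.
\]
The first part tends to zero because $\Psi$ has zero mean. The second does so by \eqref{F-2}, applied on a finite cover of $\supp\psi$.

The two force terms pass to the limit, since $\rho_t$ has no atoms. The attraction term and the repulsion within the cluster give $\int\chi$ times constants. What remains is the repulsion from the other clusters. We conclude that $\int_K\Psi\cdot F_K(t,\cdot)\dd\rho_0$ does not depend on $t$, where, in complex notation,
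\[
\overline{F_K(t,z)}:=\sum_{J\ne K}\int_J\frac{\mathrm d\rho_0(\zeta)}{z+y_K(t)-\zeta-y_J(t)}.
\]
By \eqref{F-3}, the differentiated series converges uniformly for $z\in K$. Its sum is $-G_{K+y_K}(z+y_K)$, where $G$ is the function \eqref{E-1} formed with $(\rho_t,u_t)$. So $\int_K\Psi\cdot\partial_tF_K\dd\rho_0=0$ for all admissible $\Psi$. This means that $G_{K+y_K}$ is constant on the cluster $K+y_K(t)$. Corollary \ref{C5.1} shows that $u_t$ is constant for $0<t<1$, and $\int\mathrm dj_t=0$ gives $u_t=0$.

\step{D}{Conclusion} We now have $\rho_t=\rho_0$, and $\bar v=0$ in \eqref{F-2}. Given $\varepsilon>0$, choose a compact subset of $\supp\rho_0$ with mass at least $1-\varepsilon$. Let $V$ be its open $R/4$-neighborhood. By \eqref{F-2}, $\int_0^1\int_{x\in V}|v|^2f_n\to0$. Outside $V$ we use the Cauchy--Schwarz inequality, and obtain
\[
\limsup_{n\to\infty}\int_0^1\int|v|f_n\le\sqrt{\varepsilon E}.
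\]
Since $\varepsilon$ is arbitrary, the proof is complete. \qed

\section{Optimality of the assumptions}\label{sec:7}
In this section we prove Theorem \ref{T3.4}. In both examples, $N-2$ agents are at rest and two satellites orbit outside the communication range. The alignment force then vanishes identically.

\subsection{Proof of the first assertion}
Write $W=|z|^2/2+W_{\rm r}$, where $W_{\rm r}$ is supported in the closed unit disc. In the centered frame, \eqref{B-2} becomes $\ddot x_i=-x_i-\frac1N\sum_{j\ne i}\nabla W_{\rm r}(x_i-x_j)$. Let $y_1,\dots,y_{N-2}$ minimize
\[
\sum_i|y_i|^2+\frac1N\sum_{i\ne j}W_{\rm r}(y_i-y_j).
\]
The Euler--Lagrange equations say that these points are in equilibrium and that $\sum_iy_i=0$. Comparison with independent uniform points in the unit disc shows that the minimum is at most $CN$. Since $W_{\rm r}$ is bounded below, $\sum_i|y_i|^2\le CN$.

Put $\ell:=\max_i|y_i|+R_1+1$, and add two agents at $\pm\ell(\cos t,\sin t)$. This is a non-flocking solution. Its energy is bounded because $\ell^2\le CN$. \qed

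\subsection{Proof of the second assertion}
Let $N=2n+2$. Fix $\ell>R_1$ so large that $0<\partial_rW\le Cr$ for $r\ge\ell$. Place two satellites at $\pm\ell e_1$, and the other agents at $\pm y_ke_3$. Choose $0<y_1<\dots<y_n$ to minimize the potential energy; a minimizer exists by \eqref{A-4}.

By minimality and symmetry, the force on each agent on the axis vanishes. The force on each satellite points toward the origin, and its size is positive and bounded in $N$. Rotating the satellites about the axis at the matching angular speed gives a non-flocking solution. Comparison with $y_k=k/n$ bounds its energy by
\[
C+\frac CN\sum_{k=1}^{2n}\Big(\frac kn\Big)^{-s}.
\]
This is $O(\log N)$ for $s=1$ and $O(1)$ for $s<1$. \qed

\section{Conclusion}\label{sec:8}
In the three-zone model, the potential can take over the role usually played by the tail of the communication weight. For generic potentials in every dimension, and for the planar Newtonian-quadratic potential, a large swarm of bounded energy always flocks, however short the range of communication.

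Several questions remain open. Our arguments give no rate of convergence, and the threshold in Theorem \ref{T3.2} is not effective. In dimension $d\ge3$, we do not know whether the Newtonian-quadratic potential itself satisfies the conclusion of Theorem \ref{T3.1} (ii). Theorem \ref{T3.3} is planar and time-averaged, does not reach $p=2$, and does not identify the limiting density.

\appendix
\section{Proof of Lemma \ref{L5.2}}\label{app-A}
Let $B\subset D$ be a closed disc, and let $m_n=o(N_n)$ bound the degrees. Choose a bounded domain $D'$ with closure in $D$ that contains $B$ and the given compact set. Write $\|\cdot\|_X$ for the supremum norm on $X$. Multiply $P_n$ and $Q_n$ by a common constant so that
\[
\max\{\|P_n\|_{D'},\|Q_n\|_{D'}\}=1.
\]
Then $F_n:=Q_ng_n+P_n$ is uniformly bounded on $D'$.

Let $\mathcal G$ be the Green function of $D'$, and let $\zeta_j$ be the given zeros. The maximum principle gives $\log|F_n|\le C-\sum_j\mathcal G(\cdot,\zeta_j)$. Since $\mathcal G$ has a positive lower bound on compact subsets of $D'\times D'$, there is $\delta>0$ such that
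\begin{equation}\label{G-1}
\|F_n\|_B\le Ce^{-2\delta N_n}.
\end{equation}

For some $A=A(B,D')$, every polynomial $P$ of degree at most $m_n$ satisfies $\|P\|_{D'}\le A^{m_n}\|P\|_B$. Using $P_n=F_n-Q_ng_n$, we obtain
\[
A^{-m_n}\le\max\{\|P_n\|_B,\|Q_n\|_B\}\le C\|Q_n\|_B+Ce^{-2\delta N_n}.
\]
Hence $\|Q_n\|_B\ge e^{-o(N_n)}$.

Finally, the area integral $\int_B\log\big(\|\cdot-\zeta\|_B/|z-\zeta|\big)$ is bounded uniformly in $\zeta\in\bbc$. Factoring $Q_n$ therefore gives
\[
\int_B\log\frac{\|Q_n\|_B}{|Q_n|}\le Cm_n.
\]
The integrand is nonnegative. By Chebyshev's inequality, $|Q_n|\ge e^{-\delta N_n}$ outside a subset of $B$ of area $o(1)$. Outside this subset, \eqref{G-1} gives $|g_n+P_n/Q_n|=|F_n/Q_n|\le Ce^{-\delta N_n}$. \qed

\end{document}
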